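\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title{ON CONDITIONAL SOJOURN TIMES IN THE $M/M/1$-PS MODEL, VIA POSITIVITY AND LOG-CONCAVITY}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider the sojourn time density $p_n(t)$ of a customer who finds $n$ others in an $M/M/1$ processor sharing queue. Zhen and Knessl gave an exact formula for its Laplace transform, and asymptotic formulas in nine regimes. We give simpler proofs of all of these. The exact formula follows from three telescoping sums. For the asymptotics, we show that $\sum_n p_n(t)z^n$ is an explicit positive mixture of exponentials for every $0<z<1$, and that $(n+1)p_n(t)$ is log-concave in $n$. Laplace's method for one real integral then replaces the complex saddle point calculations.
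\end{abstract}

\section{Introduction}

Under processor sharing (PS), a discipline that goes back to Kleinrock \cite{KL}, the server divides its effort equally among the customers present. We take Poisson arrivals of rate $\rho<1$ and exponential service requirements of mean $1$. We write $p_n(t)$ for the sojourn time density of a customer who finds $n$ others on arrival.

Coffman, Muntz and Trotter \cite{COF} computed the transform of the sojourn time given both $n$ and the service requirement. Sengupta and Jagerman \cite{SEJA} conditioned on $n$ alone, and Morrison \cite{MO} treated the unconditional law in heavy traffic. Guillemin and Boyer \cite{GU} diagonalized the problem with Pollaczek polynomials; see also \cite{GQ}. As Cohen \cite{COH} observed, the sojourn time is closely tied to the waiting time under random order service, for which Pollaczek \cite{PO} and Flatto \cite{FL} found integral formulas and tail asymptotics.

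Zhen and Knessl \cite{ZK} state three theorems on $p_n(t)$. The first is an exact formula, derived from a discrete Green's function that is normalized through the large $n$ behavior of two hypergeometric integrals. The same method is used in \cite{ZK2}. The other two theorems give asymptotics for fixed $\rho$ and for $\rho\uparrow1$. Their hardest part is the scale $n\asymp t^{2/3}$, which splits into three ranges in each theorem. Two of the ranges are treated by saddle point calculations for two different double integrals, and the middle one is inferred by continuing the resulting formulas.

In this paper we prove all three theorems. The exact formula needs neither a Green's function nor asymptotics of special functions. The asymptotic results rest on a positive integral for the generating function (Lemma \ref{mix}) and on log-concavity in $n$ (Lemma \ref{lc}). Log-concavity allows us to recover $p_n(t)$ from real values of the generating function, and positivity makes the tail estimates immediate. One calculation then covers all six ranges with $n\asymp t^{2/3}$, together with their boundaries.

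Several ingredients are borrowed. The identity (\ref{parts}) and the formal expansions in Section 6 are from \cite{ZK}, as is the idea of evaluating a jump across the cut by a residue. The integral (\ref{single}) amounts to averaging the transform of \cite{COF} over the service requirement. For $z<\sqrt\rho$, Lemma \ref{mix} is Pollaczek's formula, and its use for fixed $n$ follows \cite{FL,ZK}. Passing from a central to a local limit theorem by log-concavity is a method of Bender \cite{BE}. We have not found Lemma \ref{lc}, or the range $z>\sqrt\rho$ of Lemma \ref{mix}, in earlier work.

Section 2 states the theorems, and Section 3 proves the exact formulas. Sections 4 and 5 treat fixed $\rho$ and heavy traffic, except for the two expansions with a correction term, which are proved in Section 6.

\section{Summary of results}

Our starting point, as in \cite{ZK}, is the backward equation
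\begin{equation}\label{ode}
p_n'=(\mathscr Ap)_n:=\rho\,p_{n+1}-(1+\rho)p_n+\frac n{n+1}\,p_{n-1},\qquad p_n(0)=\frac1{n+1}.
\end{equation}
The operator $\mathscr A$ is bounded on $\ell^\infty$, and $p(t)=e^{t\mathscr A}p(0)$. Put
\[
r=\sqrt\rho,\qquad b=1+\rho+\theta,\qquad \theta_c=-(1-r)^2,\qquad \Sigma=[-(1+r)^2,\theta_c].
\]
For $\theta>0$ the transform $\widehat p_n(\theta)=\int_0^\infty e^{-\theta t}p_n(t)\,dt$ is a bounded solution of
\begin{equation}\label{rec}
(\mathscr Lx)_n:=(n+1)\rho\,x_{n+1}-(n+1)b\,x_n+n\,x_{n-1}=-1,\qquad n\ge0,
\end{equation}
and it is the only one because $b>1+\rho$. For $\theta\notin\Sigma$ let $z_\pm$ be the roots of $Q(\zeta)=\rho\zeta^2-b\zeta+1$, with $|z_-|<1/r<|z_+|$. Let $\alpha=z_+/(z_+-z_-)$, so that $\Re\alpha>1/2$.

\begin{theorem}\label{th1}
The transform extends analytically to $\theta\notin\Sigma$, and
\begin{equation}\label{main}
\widehat p_n(\theta)=M\,G_n\sum_{l=0}^n\rho^lH_l+M\,H_n\sum_{l=n+1}^\infty\rho^lG_l,
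\end{equation}
where $M=z_-(z_+/z_-)^\alpha$ and
\begin{align*}
G_n&=\int_0^{z_-}\zeta^n(z_+-\zeta)^{-\alpha}(z_--\zeta)^{\alpha-1}d\zeta,\\
H_n&=\frac{e^{i\alpha\pi}}{2\pi i}\oint_{\mathscr C}\zeta^n(z_+-\zeta)^{-\alpha}(\zeta-z_-)^{\alpha-1}d\zeta .
\end{align*}
\end{theorem}

Here $\mathscr C$ goes once counterclockwise around $[z_-,z_+]$, and the branch in $H_n$ is the one with $e^{i\alpha\pi}(z_+-\zeta)^{-\alpha}(\zeta-z_-)^{\alpha-1}\sim1/\zeta$ at infinity. The powers in $MG_n$ are positive for $\theta>0$ and are continued from there. We also show that the inverse transform of (\ref{main}) is Pollaczek's formula
\begin{multline}\label{polla}
p_n(t)=[z^n]\int_0^\pi e^{-(1+\rho-2r\cos v)t}\,\frac{(re^{-iv}-z)^{m_0}}{(re^{iv}-z)^{m_0+1}}\\
\times\frac{(1-re^{iv})^{m_0}}{(1-re^{-iv})^{m_0+1}}\,\frac{2r\sin v}{1+e^{\pi\cot v}}\,dv,
\end{multline}
where $m_0=\frac i2\cot v-\frac12$ and $[z^n]$ extracts a Taylor coefficient.

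The next two theorems hold uniformly when the scaled variables stay in compact subsets of their ranges. We write $S_n=[z^n]\,(1-z)^{-1}e^{1/(1-z)}$.

\begin{theorem}\label{th2}
Fix $\rho<1$ and let $t\to\infty$.
\begin{enumerate}
\item For $n/t>1-\rho$, with $\Delta_1=1-(1-\rho)t/n$,
\begin{multline}\label{c1}
p_n(t)=\frac1n\Delta_1^{\frac\rho{1-\rho}}+\frac{\Delta_1^{\frac{3\rho-2}{1-\rho}}}{2(1-\rho)^3n^2}\Big[\rho(2\rho^2+\rho-1)+4\rho^2\Delta_1\log\Delta_1\\
+6\rho(1-\rho)\Delta_1-(\rho^2-\rho+2)\Delta_1^2\Big]+O(n^{-3}).
\end{multline}
\item For $\Delta_2=\sqrt n\,\Delta_1=O(1)$, with $\nu=(1+\rho)/(1-\rho)$,
\begin{equation}\label{c2}
p_n(t)\sim\frac{n^{-\frac{2-\rho}{2(1-\rho)}}}{\sqrt{2\pi\nu}}\int_0^\infty y^{\frac\rho{1-\rho}}e^{-(y-\Delta_2)^2/(2\nu)}dy.
\end{equation}
\item For $0<n/t<1-\rho$, with $b$, $z_\pm$ and $\alpha$ evaluated at the point $\theta_*=\sqrt{n^2/t^2+4\rho}-1-\rho$,
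\begin{equation}\label{c3}
p_n(t)\sim\frac{\alpha^\alpha\Gamma(\alpha)\,z_-(1-\rho z_-)^{\alpha-1}(b^2-4\rho)^{3/4}}{\sqrt{2\pi b}\,(1-\rho z_+)^\alpha}\;\frac{z_-^n\,e^{\theta_*t}}{n^{\alpha+1/2}}.
\end{equation}
\item For $a=nt^{-2/3}\in(0,\infty)$,
\begin{equation}\label{c4}
p_n(t)\sim\frac{r^{-n}e^{\frac{1+r}{2(1-r)}}}{(1-r)\,t}\sqrt{\frac\lambda{a(3rw-a)}}\;\exp\big\{\theta_ct+(3r\lambda-2aw)t^{1/3}\big\},
\end{equation}
where $(w,\lambda)$ solves (\ref{root}) below with $(\eta,\sigma,h)=(a,r,\infty)$.
\item For fixed $n$,
\begin{equation}\label{c5}
p_n(t)\sim\frac{2^{2/3}\pi^{5/6}e^{\frac r{1-r}}\,r^{-n}S_n}{\sqrt3\,(1-r)(rt)^{5/6}}\exp\Big\{\theta_ct-3\Big(\frac\pi2\Big)^{2/3}(rt)^{1/3}\Big\}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{th3}
Let $\rho=1-\epsilon$ with $\epsilon\downarrow0$, and let $\xi,\tau,\eta,\sigma>0$.
\begin{enumerate}
\item For $n,t=O(1)$, $p_n(t)$ is asymptotic to (\ref{polla}) with $\rho=r=1$.
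\item For fixed $n$ and $t=\sigma/\epsilon^3$,
\begin{multline}\label{h2}
p_n(t)\sim\frac{4\sqrt\pi\,\epsilon^{3/2}u\sqrt{1+4u^2}\,S_n}{\sqrt{8+3\sigma(1+4u^2)^2}}
\exp\Big\{-\Big(\frac18-\frac{u^2}2\Big)\sigma-\frac{3+4u^2}{2(1+4u^2)}\Big\}\\
\times\exp\Big\{-\frac1\epsilon\Big[\Big(\frac14+3u^2\Big)\sigma-\frac2{1+4u^2}\Big]\Big\},
\end{multline}
where $u>0$ solves $2\sigma u^3=\pi-\arctan2u+2u/(1+4u^2)$.
\item For $n=\xi/\epsilon$ and $t=\tau/\epsilon$,
\begin{equation}\label{h3}
p_n(t)=\frac\epsilon\xi e^{-\tau/\xi}+\epsilon^2\Big[\frac{\tau-1}{\xi^2}+\frac{4\tau-\tau^2}{2\xi^3}-\frac{3\tau^2}{2\xi^4}+\frac{\tau^3}{3\xi^5}\Big]e^{-\tau/\xi}+O(\epsilon^3).
\end{equation}
\item For $n=\eta/\epsilon^2$ and $t=\sigma/\epsilon^3$,
\begin{align}\label{h4}
p_n(t)\sim{}&2\epsilon^2\sqrt{\frac{\lambda(1-4\lambda)}{\eta\,[(1-4\lambda)^2(3\sigma w-\eta)+8w]}}\nonumber\\
&\times\exp\Big\{\frac\eta4-\frac1{1-4\lambda}-\Big(\frac\lambda2+\frac18\Big)\sigma\Big\}\nonumber\\
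&\times\exp\Big\{\frac1\epsilon\Big[3\sigma\lambda-2\eta w+\frac2{1-4\lambda}+\frac\eta2-\frac\sigma4\Big]\Big\},
\end{align}
where $(w,\lambda)$ solves (\ref{root}) with $h=1/2$.
\end{enumerate}
\end{theorem}

In case 4 of both theorems, $(w,\lambda)$ is the unique solution of
\begin{equation}\label{root}
\int_w^h\frac{dm}{(m^2-\lambda)^2}=\sigma,\qquad\lambda=w^2-\frac1\eta,\qquad-\eta^{-1/2}<w<h.
\end{equation}
The quotients under the square roots are positive, and at $\lambda=0$ they are defined by continuity.

The three forms of case 4 in \cite{ZK} come from evaluating this integral. For $\lambda\ne0$, the identity (\ref{reduce}) below turns (\ref{root}) into
\[
2\sigma\lambda=\eta w-\frac h{h^2-\lambda}-I_1,\qquad I_1=\int_w^h\frac{dm}{m^2-\lambda},
\]
where fractions with $h$ in the denominator vanish if $h=\infty$. Here $\eta w=\pm\sqrt{\eta(1+\eta\lambda)}$, and with $\beta=|\lambda|/(h^2-\lambda)$,
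\[
\sqrt{|\lambda|}\,I_1=\begin{cases}
\arcsinh\sqrt{\eta\lambda}-\arcsinh\sqrt\beta,&\text{(a) }\lambda>0,\\
\arcsin\sqrt{\eta|\lambda|}-\arcsin\sqrt\beta,&\text{(b) }\lambda<0\le w,\\
\pi-\arcsin\sqrt{\eta|\lambda|}-\arcsin\sqrt\beta,&\text{(c) }w<0.
\end{cases}
\]
The parameters $A,B,C$ of \cite{ZK} equal $a|\lambda|$ in these three ranges, and $\widetilde A,\widetilde B,\widetilde C$ equal $|\lambda|$. In Theorem \ref{th2} the ranges meet at $a=(3r)^{2/3}$ and $a=(4r/\pi)^{2/3}$. In Theorem \ref{th3} they meet at $\sigma=(\eta^{3/2}-8)/3$ and at
\begin{equation}\label{curve}
\sigma=\frac{\eta^{3/2}}2\Big[\frac\pi2+\frac{2\sqrt\eta}{4+\eta}-\arcsin\sqrt{\frac4{4+\eta}}\,\Big].
\end{equation}

We have corrected two misprints. In (\ref{curve}), \cite{ZK} prints $4\sqrt\eta$, although its equation for $\widetilde C$ gives $2\sqrt\eta$ at $\widetilde C=1/\eta$. In the first denominator of (\ref{h2}) it omits the square on $1+4u^2$, which its matching formula between cases 1 and 2 requires.

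\section{Derivation of Theorem 2.1 and of a positive integral}

Any constant multiple $g$ of a branch of $(\zeta-z_+)^{-\alpha}(\zeta-z_-)^{\alpha-1}$ satisfies $Qg'=-\rho\zeta g$. Hence
\[
(\zeta^nQg)'=\big[(n+1)\rho\zeta^{n+1}-(n+1)b\zeta^n+n\zeta^{n-1}\big]g,
\]
and so for any path $\mathscr D$,
\begin{equation}\label{parts}
x_n=\int_{\mathscr D}\zeta^ng\,d\zeta\qquad\text{satisfies}\qquad(\mathscr Lx)_n=\big[\zeta^nQg\big]_{\mathscr D}.
\end{equation}
Note that $Qg$ vanishes at $z_-$. We use three paths. The segment $[0,z_-]$ with $g(0)=1$, and the closed contour $\mathscr C$ with $g\sim1/\zeta$, give
\begin{equation}\label{GH}
(\mathscr L(MG))_n=-\delta_{n0},\qquad\mathscr LH=0,\qquad H_0=1.
\end{equation}
The third path is $[z_-,1]$, and from now on $g(1)=1$. The boundary term is then $Q(1)=-\theta$ for every $n$. For $\theta>0$ we have $0<z_-<1$, so $x_n/\theta$ is the bounded solution of (\ref{rec}). With $\zeta=z_-+s(1-z_-)$, this says
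\begin{equation}\label{single}
\widehat p_n(\theta)=\frac1\theta\int_{z_-}^1\zeta^ng\,d\zeta=\frac1{\rho(z_+-1)}\int_0^1\zeta^ng\,ds.
\end{equation}
On this segment $s\,\frac d{ds}\log g=\zeta/(z_+-\zeta)$. For any $\theta\notin\Sigma$ this has real part greater than $-1/2$, since $|\zeta|<1/r<|z_+|$. Therefore
\begin{equation}\label{gbound}
|g|\le s^{-1/2}.
\end{equation}
So (\ref{single}) continues $\widehat p_n$, and with it (\ref{rec}), to all $\theta\notin\Sigma$, and $\widehat p_n=O(r^{-n})$.

\begin{proof}[Proof of Theorem \ref{th1}]
Let $W_n(x,y)=(n+1)\rho^{n+1}(x_ny_{n+1}-x_{n+1}y_n)$, with $W_{-1}=0$. Then
\[
W_n(x,y)-W_{n-1}(x,y)=\rho^n\big[x_n(\mathscr Ly)_n-y_n(\mathscr Lx)_n\big].
\]
Summing this, with (\ref{rec}) and (\ref{GH}), gives
\[
W_n(MG,H)=1,\qquad W_n(\widehat p,H)=\sum_{l\le n}\rho^lH_l,\qquad W_n(MG,\widehat p)=M\sum_{l>n}\rho^lG_l.
\]
The last sum is taken from infinity, where $W_n(MG,\widehat p)=O(n|rz_-|^n)\to0$. Now (\ref{main}) is the algebraic identity
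\[
\widehat p_n\,W_n(MG,H)=MG_n\,W_n(\widehat p,H)+H_n\,W_n(MG,\widehat p).\qedhere
\]
\end{proof}

Next we invert the transform of $P(z,t)=\sum_np_n(t)z^n$. Let
\[
R(y)=y^2-by+\rho,\qquad\theta_0(z)=\begin{cases}\theta_c,&z\le r,\\ z+\rho/z-1-\rho,&z\ge r.\end{cases}
\]
Then $R>0$ on $[z,1]$ when $\theta<\theta_0(z)$. Put $\omega=1/(1+e^{-\pi\cot v})$ if $b=2r\cos v$ with $0<v<\pi$, and $\omega=1$ if $\theta\ge\theta_c$.

\begin{lemma}\label{mix}
For $0<z<1$ and $t\ge0$,
\begin{equation}\label{P}
P(z,t)=\int_{-(1+r)^2}^{\theta_0(z)}e^{\theta t}\mu(z,\theta)\,d\theta,
\end{equation}
where
\[
\mu(z,\theta)=\frac{\omega}{\sqrt{R(z)R(1)}}\exp\Big\{-\frac b2\int_z^1\frac{dy}{R(y)}\Big\}.
\]
\end{lemma}

\begin{proof}
Since $\mathscr A$ is bounded, $P=\frac1{2\pi i}\oint e^{\theta t}\widehat P\,d\theta$ over a large circle, where by (\ref{single})
\[
\widehat P(\theta)=\frac1\theta\int_{z_-}^1\frac{g\,d\zeta}{1-z\zeta}.
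\]
For $\theta\notin\Sigma$, the segment meets the pole $1/z$ only if $\theta_c<\theta\le\theta_0(z)$. So $\widehat P$ is analytic off the interval in (\ref{P}), and we collapse the circle onto that interval. Near its ends and near $\theta_c$, the root $z_-$ stays away from $0$ and $1$. There the position $s_0$ of the pole in the variable $s$ satisfies $|\Im s_0|\ge c|\Im z_-|\ge c'|\Im\theta|$, and (\ref{gbound}) gives
\[
|\widehat P|\le C\int_0^1\frac{ds}{\sqrt s\,|s-s_0|}=O(|\Im\theta|^{-1/2}).
\]
Small circles around these points therefore contribute nothing in the limit.

At the other points of the interval, $\widehat P$ has continuous boundary values (for $\theta>\theta_c$, bend the path away from $1/z$). Since $\Im z_-$ and $\Im\theta$ have opposite signs, $e^{\theta t}$ is integrated against
\[
\frac{\widehat P(\theta-i0)-\widehat P(\theta+i0)}{2\pi i}=\frac1{2\pi i\,\theta}\int_\Gamma\frac{g\,d\zeta}{1-z\zeta},
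\]
where $\Gamma$ runs from $z_-(\theta-i0)$ to $1$ above the real axis, and then to $z_-(\theta+i0)$ below it.

If $\theta>\theta_c$, then $\Gamma$ is a counterclockwise loop around $1/z$, and $\int_\Gamma=-2\pi i\,g(1/z)/z$.

If $b=2r\cos v$, then $\Gamma$ runs from $e^{iv}/r$ to $e^{-iv}/r$, and $g$ has exponents $m_0$ and $-1-m_0$ at these points. So $g$ continues from the side of $\Gamma$ facing $1/z$ to a single-valued function off $\Gamma$, which is $O(1/\zeta)$ at infinity. Its values on the other side are multiplied by $e^{2\pi im_0}=-e^{-\pi\cot v}$. The residue theorem outside $\Gamma$ gives $(1+e^{-\pi\cot v})\int_\Gamma=-2\pi i\,g(1/z)/z$.

Since $R(1)=-\theta$, the density in both cases is $\omega\,g(1/z)/(zR(1))$. This equals $\mu$, because $g(1/y)/y$ is $1$ at $y=1$ and has logarithmic derivative $(b-y)/R=(b-R')/(2R)$.
\end{proof}

The total mass of $\mu$ is $P(z,0)\le1/(1-z)$. Thus, for any $\theta_1\le\theta_0(z)$,
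\begin{equation}\label{tail}
\int_{\theta\le\theta_1}e^{\theta t}\mu\,d\theta\le\frac{e^{\theta_1t}}{1-z}.
\end{equation}

To obtain Pollaczek's formula, take $z<r$. Then $\mu(z,\theta)=\mu(0,\theta)\mathscr H(z)$, where
\[
\mathscr H(z)=\exp\int_0^z\frac{b-y}{R(y)}\,dy=\frac{(1-ze^{iv}/r)^{m_0}}{(1-ze^{-iv}/r)^{m_0+1}}=\sum_nH_nz^n.
\]
The last equality is the expansion at infinity of the integrand defining $H_n$. The function $\mathscr H$ is jointly continuous for $|z|<r$ and $0\le v\le\pi$, and $r^nH_n$ depends only on $v$. Let $\psi=\arg(e^{iv}-r)\in(0,\pi)$. The segment $[0,1]$ subtends the angle $\pi-\psi$ at $re^{iv}$, so $\frac b2\int_0^1dy/R=(\pi-\psi)\cot v$. Taking coefficients in (\ref{P}) gives
\begin{equation}\label{spec}
p_n(t)=\int_\Sigma e^{\theta t}H_n\,\mu(0,\theta)\,d\theta=\int_0^\pi e^{\theta t}H_n\,\frac{2\sin v}{|e^{iv}-r|}\,\frac{e^{\psi\cot v}}{1+e^{\pi\cot v}}\,dv.
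\end{equation}
This is (\ref{polla}), since the first two quotients there equal $r^{-1}e^{v\cot v}\mathscr H(z)$ and $e^{(\psi-v)\cot v}/|e^{iv}-r|$.

\section{Asymptotics for fixed $\rho<1$}

We first show that real values of $P$ determine the asymptotics of its coefficients. To prove uniformity on compact sets, it is enough to work along sequences on which the scaled variables converge.

\begin{lemma}\label{lc}
For each $t\ge0$, the sequence $f_n=(n+1)p_n(t)$ is positive and log-concave.
\end{lemma}

\begin{proof}
Let $(\mathscr Sf)_n=f_{n-1}$ with $f_{-1}=0$, and $(\mathscr Tf)_n=c_nf_{n+1}$ with $c_n=\frac{n+1}{n+2}$. Equation (\ref{ode}) becomes $f'=(\mathscr S+\rho\mathscr T-1-\rho)f$ with $f(0)=\mathbf1$. Hence, in $\ell^\infty$,
\[
e^{(1+\rho)t}f(t)=\lim_{N\to\infty}\big[(1+t\mathscr S/N)(1+\rho t\mathscr T/N)\big]^N\mathbf1\ \ge\ \mathbf1.
\]
It suffices to show that each factor preserves log-concavity of positive sequences. For $y=(1+\delta\mathscr T)x$ and $n\ge1$,
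\begin{align*}
y_n^2-y_{n-1}y_{n+1}={}&(x_n^2-x_{n-1}x_{n+1})+\delta^2(c_n^2x_{n+1}^2-c_{n-1}c_{n+1}x_nx_{n+2})\\
&+\delta\big[(2c_n-c_{n-1})x_nx_{n+1}-c_{n+1}x_{n-1}x_{n+2}\big].
\end{align*}
All three terms are nonnegative, because $c$ is positive and concave and $x_{n-1}x_{n+2}\le x_nx_{n+1}$. For $1+\delta\mathscr S$ use the same identity with $c\equiv1$ and the indices reversed.
\end{proof}

\begin{lemma}\label{local}
Let $\rho$, $t$, $n$, $z\in(0,1)$, $C>0$ and $d$ vary along a sequence, with $d\to\infty$ and $d=o(n)$. Suppose that for all real $s$ near $0$,
\[
C^{-1}(ze^{s/d})^{-n}P(ze^{s/d},t)\to\int_{-\infty}^\infty e^{sx}\varphi(x)\,dx<\infty,
\]
where $\varphi$ is positive and continuous. Then $p_n(t)\sim C\varphi(0)/d$.
\end{lemma}

\begin{proof}
Convergence of moment generating functions on a neighborhood of $0$ implies weak convergence \cite{CU}. So the measures with mass $C^{-1}p_kz^{k-n}$ at $(k-n)/d$ converge to $\varphi(x)\,dx$. Put
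\[
q_k=\frac{d\,p_k(t)\,z^{k-n}}{C\varphi(0)}\cdot\frac{k+1}{n+1}.
\]
This sequence is log-concave. For any bounded interval $I$, its average over $(k-n)/d\in I$ tends to the average of $\varphi/\varphi(0)$ over $I$.

Given $\gamma>0$, choose $\delta$ so small that the averages over the three blocks $[-\delta,0)$, $(0,\delta]$ and $[2\delta,3\delta]$ eventually lie in $[e^{-\gamma},e^\gamma]$. The first two blocks each contain a term at least $e^{-\gamma}$, so $q_n\ge e^{-\gamma}$. Now take $j$ in the second block with $q_j\le e^\gamma$, and $l$ in the third with $q_l\ge e^{-\gamma}$. With $\vartheta=(j-n)/(l-j)\le1$, log-concavity gives $q_n\le q_j^{1+\vartheta}q_l^{-\vartheta}\le e^{3\gamma}$. Hence $q_n\to1$.
\end{proof}

In particular, if $C=z^{-n}P(z,t)$ and the limit is $e^{Vs^2/2}$ with $V>0$, then
\begin{equation}\label{gauss}
p_n(t)\sim\frac{z^{-n}P(z,t)}{d\sqrt{2\pi V}}.
\end{equation}

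\paragraph{Cases 2 and 3.}
Here the upper endpoint dominates (\ref{P}). Let $z>r$ stay away from $r$, with $1-z\ge ct^{-1/2}$. Put $\theta=\theta_0(z)-x$ with $0<x<\delta$, where $\delta$ is small and fixed. The roots $y_\pm=\rho z_\pm$ of $R$ satisfy $y_-<y_+<z$, and partial fractions give
\[
\mu=\frac{X^{\alpha-1}}{(1-y_+)(z-y_-)},\qquad X=\frac{(z-y_+)(1-y_-)}{(1-y_+)(z-y_-)}\in(0,1).
\]
With $\alpha_0=z^2/(z^2-\rho)>1$ we have
\[
y_+=z-\alpha_0x+O(x^2),\qquad y_-=\rho/z+O(x),\qquad\alpha_0\le\alpha\le\alpha_0+O(x).
\]
In particular $\mu\le C(1-z)^{-\alpha_0}x^{\alpha_0-1}$. We apply dominated convergence in the variable $xt$, and use (\ref{tail}) for $x\ge\delta$. The result is
\begin{equation}\label{watson}
P(z,t)\sim\Gamma(\alpha_0)\,\alpha_0^{2\alpha_0-1}\,\frac{(1-\rho/z)^{\alpha_0-1}}{[tz(1-z)]^{\alpha_0}}\;e^{\theta_0(z)t}.
\end{equation}

In case 3, choose $z\in(r,1)$ with $z-\rho/z=n/t$. Then $\theta_0(z)=\theta_*$, and at this point
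\[
z=\rho z_+=1/z_-,\qquad\alpha_0=\alpha=tz/n,\qquad b=z+\rho/z,\qquad b^2-4\rho=n^2/t^2.
\]
By (\ref{watson}), replacing $z$ by $ze^{s/\sqrt t}$ multiplies $z^{-n}P$ by $e^{bs^2/2}+o(1)$. So (\ref{gauss}) holds with $d=\sqrt t$ and $V=b$, and this is (\ref{c3}).

In case 2, put $\kappa=1/(1-\rho)$ and $z=e^{-s/\sqrt n}$ with $s>0$. Then $t=\kappa(n-\Delta_2\sqrt n)$ and $\alpha_0=\kappa+O(n^{-1/2})$, so (\ref{watson}) gives
\[
n^{\kappa/2}z^{-n}P(z,t)\to\Gamma(\kappa)s^{-\kappa}e^{s\Delta_2+\nu s^2/2}=\int_{-\infty}^\infty e^{-sx}\varphi_0(x)\,dx,
\]
where
\[
\varphi_0(x)=\frac1{\sqrt{2\pi\nu}}\int_0^\infty y^{\kappa-1}e^{-(y-\Delta_2-x)^2/(2\nu)}dy.
\]
Lemma \ref{local}, with $z=e^{-1/\sqrt n}$, $d=\sqrt n$ and $\varphi=e^{-x}\varphi_0$, gives $p_n(t)\sim n^{-(\kappa+1)/2}\varphi_0(0)$. This is (\ref{c2}).

\paragraph{Case 4.}
Here (\ref{P}) has an interior maximum. We put
\[
L=t^{1/3},\qquad\eta=n/L^2,\qquad\sigma=r,\qquad h=\infty,
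\]
and keep these letters in the calculation, because Section 5 uses it with other values. Substitute
\[
y=r\,\frac{2L+m}{2L-m},\qquad b=2r\,\frac{4L^2+\lambda}{4L^2-\lambda}.
\]
This gives the exact relations
\[
R(y)=\frac{16\rho L^2(m^2-\lambda)}{(2L-m)^2(4L^2-\lambda)},\qquad\frac{b\,dy}{2R(y)}=\Big(L+\frac\lambda{4L}\Big)\frac{dm}{m^2-\lambda},
\]
and $\theta-\theta_c=4r\lambda/(4L^2-\lambda)$. The point $y=1$ corresponds to $m=h_L:=2L(1-r)/(1+r)$, and $h_L\to h$. Let $y=z$ correspond to $m=w$, with $w$ in a compact subset of $(-\infty,h)$. The upper limit in (\ref{P}) is then $\lambda_0=\max(w,0)^2$. Define
\[
I_k=\int_w^h\frac{dm}{(m^2-\lambda)^k},\qquad f(w,\lambda)=\sigma\lambda-I_1,
\]
\begin{equation}\label{E}
E(\lambda)=\lim\exp\Big\{\Big(\frac{rt}{L^2}-L\sigma\Big)\lambda+L\int_{h_L}^h\frac{dm}{m^2-\lambda}\Big\}.
\end{equation}
For fixed $\rho$ we have $E=e^{L/h_L}=\exp\frac{1+r}{2(1-r)}$.

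For any fixed $D$, uniformly on $-D\le\lambda<\lambda_0$, we have $\omega\to1$ and
\[
e^{\theta t}\mu\,d\theta=(1+o(1))\,\frac{e^{\theta_ct}}{L(1-r)}\,\frac{E(\lambda)\,e^{Lf-\lambda I_1/(4L)}}{\sqrt{(w^2-\lambda)(1-\lambda/h^2)}}\,d\lambda.
\]
By (\ref{tail}), the range $\lambda<-D$ contributes $O(Le^{\theta_ct-\sigma DL})$, which is negligible for large $D$. The term $\lambda I_1/(4L)$ tends to $0$ where $I_1$ is bounded, and is absorbed by $-LI_1$ where $I_1$ is large.

Now $f_{\lambda\lambda}=-2I_3<0$, and $f\to-\infty$ at both ends of $(-\infty,\lambda_0)$. So $f$ has a unique, nondegenerate maximum $F(w)$, at the point $\lambda=\lambda(w)$ where $I_2=\sigma$. Laplace's method gives, locally uniformly in $w$ and $\sigma$,
\begin{equation}\label{laplace}
P(z,t)\sim\frac{E(\lambda)\,e^{\theta_ct+LF(w)}}{L(1-r)\sqrt{(w^2-\lambda)(1-\lambda/h^2)}}\sqrt{\frac\pi{LI_3}}.
\end{equation}

Since $z^{-n}\sim r^{-n}e^{-L\eta w}$, we choose $w$ so that $F'(w)=1/(w^2-\lambda)$ equals $\eta$. This is the system (\ref{root}). It has exactly one solution, because its integral equals
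\[
\int_0^{h-w}\frac{dx}{(x^2+2wx+1/\eta)^2},
\]
which decreases strictly from $\infty$ to $0$ on $-\eta^{-1/2}<w<h$. Differentiating $I_2=\sigma$ gives $\lambda'(w)=\eta^2/(2I_3)$ at this solution, so
\[
F''(w)=\frac{\eta^2J}{2I_3},\qquad J=\eta^2-4wI_3.
\]
Here $J>0$, since $4wI_3<\int_w^h4m\,(m^2-\lambda)^{-3}dm\le\eta^2$.

Multiplying $z$ by $e^{s/L^{3/2}}$ shifts $w$ by $(s+o(1))L^{-1/2}$. By (\ref{laplace}), it multiplies $z^{-n}P$ by $e^{F''s^2/2}+o(1)$. So (\ref{gauss}) applies with $d=L^{3/2}$ and $V=F''$, and gives
\begin{equation}\label{master}
p_n(t)\sim\frac{r^{-n}E(\lambda)\,e^{\theta_ct+L(F-\eta w)}}{L^3(1-r)\sqrt{\eta(1-\lambda/h^2)J}}.
\end{equation}

It remains to evaluate $F$ and $J$. Integrating the derivative of $m(m^2-\lambda)^{-k}$ gives
\begin{equation}\label{reduce}
2k\lambda I_{k+1}+(2k-1)I_k=\frac w{(w^2-\lambda)^k}-\frac h{(h^2-\lambda)^k}.
\end{equation}
We take $k=1,2$ and use $I_2=\sigma$ and $w^2-\lambda=1/\eta$, to find
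\begin{equation}\label{FJ}
F-\eta w=3\sigma\lambda-2\eta w+\frac h{h^2-\lambda},\qquad\lambda J=3\sigma w-\eta+\frac{hw}{(h^2-\lambda)^2}.
\end{equation}
With $(\eta,\sigma,h)=(a,r,\infty)$, formula (\ref{master}) is now (\ref{c4}).

\paragraph{Case 5.}
We apply the same Laplace estimate to the first integral in (\ref{spec}), in which $\mu(0,\cdot)$ has mass $p_0(0)=1$. There are three changes.
\begin{itemize}
\item The lower limit $y=0$ corresponds to $m=-2L$. Replacing it by $w=-\infty$ produces a factor $e^{1/2}$.
\item The factor $R(z)\sim\rho(w^2-\lambda)/L^2$ becomes $R(0)=\rho$.
\item The extra factor $r^nH_n$ is bounded. It tends to $S_n/e$ as $v\to0$, because $\mathscr H(rz)=(1-z)^{-1}e^{z/(1-z)}$ at $v=0$.
\end{itemize}
Writing the maximizer as $\lambda=-u^2$, we obtain in place of (\ref{laplace})
\begin{equation}\label{fixed}
p_n(t)\sim\frac{r^{-n}S_n\,e^{-1/2}E(-u^2)\,e^{\theta_ct+LF}}{L^2(1-r)\sqrt{1+u^2/h^2}}\sqrt{\frac\pi{LI_3}}.
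\end{equation}
Now $uI_1=\pi-\arctan(u/h)$, and (\ref{reduce}) with $I_2=\sigma$ gives
\begin{equation}\label{ueq}
\begin{gathered}
2\sigma u^3=\pi-\arctan\frac uh+\frac{hu}{h^2+u^2},\\
F=-3\sigma u^2+\frac h{h^2+u^2},\qquad4u^2I_3=3\sigma+\frac h{(h^2+u^2)^2}.
\end{gathered}
\end{equation}
For $\sigma=r$ and $h=\infty$ we get $u=(\pi/(2r))^{1/3}$, and (\ref{fixed}) is (\ref{c5}).

\section{Asymptotics for $\rho\approx1$}

Case 1 of Theorem \ref{th3} follows by dominated convergence in the second integral of (\ref{spec}), whose two fractions are bounded by $2$ and $1$. The limit is positive, since $p_n(t)\ge e^{-2t}/(n+1)$.

For cases 2 and 4, take
\[
L=1/\epsilon,\qquad\eta=n\epsilon^2,\qquad\sigma=t\epsilon^3,\qquad h=1/2.
\]
Since $1-r=\epsilon/2+\epsilon^2/8+O(\epsilon^3)$, we have $h_L=2/(1+r)^2=\frac12+\frac\epsilon4+O(\epsilon^2)$. The limit (\ref{E}) therefore exists, locally uniformly for $\lambda<1/4$, and equals
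\[
E(\lambda)=\exp\Big\{-\frac{\sigma\lambda}2-\frac1{1-4\lambda}\Big\}.
\]
Also $1/(1-z)=O(L)$ for $w<1/2$, so the tail estimate is unchanged. Thus the derivations of (\ref{master}) and (\ref{fixed}) apply as written. We insert
\[
L(1-r)\to\frac12,\qquad\theta_ct=-\frac\sigma{4\epsilon}-\frac\sigma8+o(1).
\]
In case 4, $r^{-n}\sim\exp\{\eta/(2\epsilon)+\eta/4\}$, and (\ref{master}) with (\ref{FJ}) gives (\ref{h4}). In case 2, $r^{-n}\to1$, and (\ref{fixed}) with (\ref{ueq}) gives (\ref{h2}).

\section{Perturbation method, with an error bound}

It remains to prove (\ref{c1}) and (\ref{h3}). In both, $t=O(n)$. Fix a small $\delta>0$ and consider the tube
\[
0\le s\le t,\qquad|k-n+(1-\rho)(t-s)|\le2\delta n.
\]
In both cases $k$ and $k-(1-\rho)s$ are of exact order $n$ there. Suppose that $U(k,s)=O(1)$ on the tube, and that
\begin{equation}\label{resid}
U(k,0)=\frac1{k+1}+O(n^{-3}),\qquad\partial_sU-\mathscr AU=O(n^{-4}).
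\end{equation}
We claim that $p_n(t)=U(n,t)+O(n^{-3})$.

Indeed, $\mathscr A$ generates a walk $N_s$ that steps up at rate $\rho$ and down at rate $1$, and is killed with probability $1/(k+1)$ at each step down from $k$. Start it at $n$. Stop it at time $t$, or earlier if $|N_s-n+(1-\rho)s|$ reaches $\delta n$. Early stopping has probability $O(e^{-cn})$, by the exponential maximal inequality for the two Poisson processes of steps. Dynkin's formula for $p_{N_s}(t-s)-U(N_s,t-s)$ then gives
\[
|p_n(t)-U(n,t)|\le O(n^{-3})+t\,O(n^{-4})+O(e^{-cn}),
\]
as claimed.

We take $U=U_0+U_1$, with $U_0(k,0)=1/k$ and $U_1(k,0)=-1/k^2$. The functions found below satisfy $\partial_k^jU_i=O(n^{-1-i-j})$ on the tube. Hence Taylor's formula gives
\[
\mathscr AU=-(1-\rho)\partial_kU-\frac Uk+\mathscr BU_0+O(n^{-4}),\qquad
\mathscr B=\frac{1+\rho}2\,\partial_k^2+\frac1k\,\partial_k+\frac1{k^2}.
\]

For fixed $\rho$, (\ref{resid}) therefore holds if the operator $\partial_s+(1-\rho)\partial_k+1/k$ sends $U_0$ to $0$ and $U_1$ to $\mathscr BU_0$. Put $\kappa=1/(1-\rho)$ and $y=k-(1-\rho)s$. In the coordinates $(k,y)$ this operator is $\kappa^{-1}k^{-\kappa}\partial_kk^\kappa$. So
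\[
U_0=k^{-\kappa}y^{\kappa-1},\qquad U_1=k^{-\kappa}\Big[-y^{\kappa-2}+\kappa\int_y^kT(j,y)\,dj\Big],
\]
where
\begin{multline*}
T(k,y)=k^\kappa\mathscr BU_0=\frac{2\kappa^2-\kappa+1}{2k^2}\,y^{\kappa-1}-\frac{2(\kappa-1)^2}k\,y^{\kappa-2}\\
+\frac{(2\kappa-1)(\kappa-1)(\kappa-2)}{2\kappa}\,y^{\kappa-3}.
\end{multline*}
At $k=n$ and $y=n\Delta_1$, these are the two terms of (\ref{c1}).

In heavy traffic $\epsilon\,\partial_kU_1=O(n^{-4})$, so it suffices that $\partial_s+1/k$ send $U_0$ to $0$ and $U_1$ to $(\mathscr B-\epsilon\partial_k)U_0$. With $k=\xi/\epsilon$ and $s=\tau/\epsilon$, this gives $U_0=\epsilon\,\xi^{-1}e^{-\tau/\xi}$ and
\[
\partial_\tau\big(e^{\tau/\xi}U_1\big)=\epsilon^2\Big[\frac1{\xi^2}+\frac{2-\tau}{\xi^3}-\frac{3\tau}{\xi^4}+\frac{\tau^2}{\xi^5}\Big].
\]
Integrating from the initial value $-\epsilon^2/\xi^2$ gives (\ref{h3}). This completes the proofs of Theorems \ref{th2} and \ref{th3}.

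\end{document}
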